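# Explicit bounds on both sides of the localization transition on an exact Fock-space tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** A constrained spin-1 chain whose configurations form a binary tree is known to be localized in strong random fields and delocalized in sufficiently weak ones. Numerics place the transition at a disorder strength $W_c\approx7.13$. We prove explicit bounds on both sides of it. For $0<W\le3.25$ the spectrum on the infinite tree is purely absolutely continuous and fills the real line. The proof rests on resonances and involves no small parameter. For $W\ge11$ every spin configuration stays exponentially localized, with bounded entanglement, uniformly in time and system size.

*Introduction.*—An interacting disordered system can be viewed as one particle hopping between many-body configurations in a strongly correlated potential [1,2]. Jobst, Warzel, Altland, and Pollmann [3] found a local spin-1 chain for which the hopping graph is exactly a binary tree. For $W>67.0$ they bounded the time-averaged spreading of its domain wall, with a prefactor that grows with time and system size. They also located a transition numerically at $W_c\approx7.13$.

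Subsequent work [4] proved that both phases exist. It derives decay of the eigenfunction correlator at large disorder from fractional moments, and shows that absolutely continuous (ac) spectrum covers the real line whenever it is present. By adapting the stability argument of Ref. [5], it obtains such spectrum for sufficiently small disorder. That theorem names no disorder strength at which the chain is delocalized.

Here we prove

$$
\text{delocalization for }0<W\le3.25,\qquad\text{localization for }W\ge11. \tag{1}
$$

Both values are within a factor $2.2$ of the numerical estimate. The first, which is our main result, carries the resonant delocalization of Aizenman and Warzel [6] over to a tree with only one random variable per generation. The second uses the method of Kunz and Souillard [7] in place of fractional moments. Only excerpts of Ref. [4] were available to us, so we do not compare with its localization constants, and we claim no priority for qualitative properties of either phase.

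*Model and Fock-space tree.*—The Hamiltonian of Ref. [3] is

$$
H=\sqrt2\sum_{j=1}^N P^\pm_{j-1}S^x_jP^0_{j+1}+\sum_{j=1}^N h_jS^z_j, \tag{2}
$$

with $P^0=|0\rangle\langle0|=1-P^\pm$ and fixed boundary spins $|+\rangle$ at site $0$ and $|0\rangle$ at site $N+1$. The fields $h_j$ are independent and uniform on $[-W,W]$, and $\mathbb E$ denotes their average.

The sector of the all-zero state is spanned by sign strings $\sigma=(\sigma_1,\dots,\sigma_\ell)$, where $\ell=|\sigma|$ is the position of the domain wall. In this sector $H$ is the adjacency matrix of a binary tree plus the potential $V(\sigma)=\sum_j\sigma_jh_j$. This also defines $H$ for $N=\infty$. We write $\sigma^{(j)}$ for the ancestor of $\sigma$ in generation $j$, $\sigma\pm$ for its children, and $\mu_\sigma$ for its spectral measure.

A zero followed by a nonzero spin is frozen. Such pairs cut any other $S^z$ basis state into independent segments, each of which is a copy of the tree started from some vertex.

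*Cavity recursion.*—Let $G$ be the Green's function of $H$, and $G_\beta$ that of the subtree rooted at $\beta$. We call $u_\sigma=E-V(\sigma)$ the local energy. All subtrees of generation $\ell$ share one root Green's function $\mathcal G_\ell=-1/F_\ell$ of the local energy, which depends only on $h_{\ell+1},h_{\ell+2},\dots$ One has [3]

$$
F_\ell(z)=z+\sum_\pm\mathcal G_{\ell+1}(z\pm h_{\ell+1}),\qquad
|G_\beta(\beta,\sigma;E)|=\prod_{j=|\beta|}^{|\sigma|}|\mathcal G_j(u_{\sigma^{(j)}})|, \tag{3}
$$

with $F_N(z)=z$. Real arguments denote boundary values from the upper half-plane.

*Localization at strong disorder.*—For $W\ge11$ and all $N$, End Matter B proves

$$
\mathbb E\sum_{|\sigma|=\ell}\sup_t|\langle\sigma|e^{-iHt}|0\rangle|\le2r^\ell,\qquad r=\frac{4\ln W+1.4}{W}<1. \tag{4}
$$

The probability $P_\ell(t)$ of finding the wall at $\ell$ therefore obeys $\mathbb E\sup_tP_\ell(t)\le2r^\ell$. A similar bound holds for each of the $3^N$ basis states. It implies that their entanglement entropy across any cut satisfies $\mathbb E\sup_tS(t)\le C(W)$. For these states and $W\ge11$, this excludes the logarithmic growth raised as a possibility in Ref. [3].

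Averaging the factors in Eq. (3) one at a time cannot reach this threshold. Even with the optimal bound $W^{-s}/(1-s)$ on each fractional moment, it requires $W>2e\ln W$, that is, $W>14.5$ (cf. Ref. [8]). We use the fact that a large factor is usually followed by a small one. A weight function records this, as in the transfer-operator arguments of Refs. [9–11].

*Resonant delocalization.*—For $0<W\le3.25$ and $N=\infty$, the spectrum is almost surely purely ac and equal to $\mathbb R$ (End Matter D). By the Riemann–Lebesgue lemma the wall escapes:

$$
\lim_{t\to\infty}P_\ell(t)=0\quad\text{for every }\ell. \tag{5}
$$

This range extends beyond $W=2$, where the classical count of resonant branches in Ref. [3] stops growing.

To see the mechanism, consider $e^{\mathcal Sn}$ branches of length $n$ along which amplitudes decay as $e^{-Ln}$. An endpoint matches a given energy to accuracy $e^{-Ln}$ with a probability of the same order. Resonances should thus proliferate if

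$$
L<\mathcal S. \tag{6}
$$

For independent potentials this criterion was proved in Ref. [6], with $\mathcal S=\ln2$. Here neither the site potentials nor the subtrees are independent. Moreover, $L=\infty$ on a uniformly chosen branch, because its potential wanders off.

We therefore select branches whose local energy stays bounded, at a small cost in $\mathcal S$. Their decay rate is bounded by a sum rule of the type introduced by Killip and Simon [12] and used on trees by Denisov [13] (End Matter C). Independence is replaced by a joint variation of two adjacent fields, which keeps the branch confined and acts monotonically on the energy seen by a side branch.

*Discussion and outlook.*—Every change of spectral type in this chain occurs between $W=3.25$ and $W=11$. We have not determined the spectral type inside this window, shown that the transition is unique, or bounded the speed of escape. The lower value comes from one explicit family of branches, and a better family would raise it. It also remains open whether the fractional-moment criterion evaluated in Ref. [3] is exact, as it is for independent potentials [6].

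## End Matter

### A. Averaging lemmas

The Stieltjes transform $g$ of a probability measure has finite, nonzero boundary values almost everywhere (a.e.). It obeys [14, Prop. 8.2]

$$
|\{u:|g(u+i\eta)|>\lambda\}|\le4/\lambda,\qquad\eta\ge0. \tag{7}
$$

By Eq. (3), $\ln|F_\ell(\cdot+i\eta)|$ is therefore uniformly integrable on compact sets, over all fields and $0\le\eta\le1$. We also need spectral averaging [15] and a form of Boole's identity. Both are standard.

**Lemma 1.** *Let $K$ be self-adjoint and $D\ge0$ bounded, with $D|\sigma\rangle=\kappa|\sigma\rangle$ and $\kappa>0$. The spectral measures $\mu^h$ of $|\sigma\rangle$ for $K\pm hD$ satisfy $\int dh\,\mu^h(Z)\le|Z|/\kappa$ for every Borel set $Z$.*

*Proof.* For $\operatorname{Im}z>0$ and $\operatorname{Im}\zeta\ge0$, the function $g(\zeta)=\langle\sigma|(K-\zeta D-z)^{-1}|\sigma\rangle$ obeys $\operatorname{Im}g\ge\kappa|g|^2\operatorname{Im}\zeta$. It is thus the Stieltjes transform of a measure of mass at most $1/\kappa$. Hence $\int dh\operatorname{Im}g(h)\le\pi/\kappa$, and Stone's formula gives the claim. ∎

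**Lemma 2.** *Let $T(h)=h+\sum_k\kappa_k/(b_k-h)$ be a finite sum with real $b_k$, $\kappa_k>0$, and $\sum_k\kappa_k=\kappa$. Then $\nu_y=\sum_{T(h)=y}\delta_h/T'(h)$ is a probability measure with mean $y$ and variance $\kappa$, and for $g\ge0$,*

$$
\int dh\,g(h,T(h))=\int dy\int\nu_y(dh)\,g(h,y).
$$

*An interval at distance $d>0$ from $y$ has $\nu_y$-measure at most $\kappa/(\kappa+d^2)$.*

*Proof.* Partial fractions give $[T(\zeta)-y]^{-1}=\int\nu_y(dh)/(\zeta-h)$. Expansion at infinity yields the moments. The other two statements are a change of variables and Cantelli's inequality. ∎

### B. Localization bound and proof

Let $N<\infty$, and let $\Pi_E$ be the eigenprojections of $H$. The eigenfunction correlator $Q(\alpha,\sigma)=\sum_E|\langle\sigma|\Pi_E|\alpha\rangle|$ bounds $|\langle\sigma|e^{-iHt}|\alpha\rangle|$ for all $t$.

**Theorem 1.** *Let $W\ge11$, with $r$ as in Eq. (4). If $\sigma$ is a descendant of $\alpha$ at distance $n$, then*

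$$
\mathbb E\,Q(\alpha,\sigma)\le2(r/2)^n. \tag{8}
$$

*For every vertex $\tau$ and every $d\ge0$,*

$$
\mathbb E\sup_t\sum_{\operatorname{dist}(\sigma,\tau)>d}|\langle\sigma|e^{-iHt}|\tau\rangle|^2\le C(W)\,r^{d/3}. \tag{9}
$$

Summing Eq. (8) gives Eq. (4). Equations (4) and (9) pass to $N=\infty$ by strong resolvent convergence and Fatou's lemma. The RAGE theorem [14] then gives pure point spectrum.

*Weight function.* Put $\Theta=4\ln W+1.4$, $A_\theta=W+W/(4\theta)$, and

$$
\phi(a)=\min\Big\{1,\frac{W}{4(|a|-W)_+}\Big\}=\int_0^1d\theta\,\mathbf 1[|a|\le A_\theta].
$$

Since $1+1.3/W<1.12$,

$$
\int_0^1d\theta\,2\ln[W(A_\theta+1.3)]\le4\ln W+2\ln1.37+\frac{\ln5.48}{2.24}<\Theta. \tag{10}
$$

**Lemma 3.** *Let $W\ge11$, $u,a\in\mathbb R$, and let $T$ be as in Lemma 2.*

*(i) If $\kappa=1/2$ and $x=a+T(h)$, then $I\equiv\int_{-W}^Wdh\,\phi(u+h-1/x)/|x|\le\Theta\,\phi(a)$.*

*(ii) If $\kappa\le2$ and $x=T(h)$, then $\int_{\mathbb R}dh\,\phi(h-1/x)/|x|\le2\Theta$.*

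*Proof.* (i) Fix a layer $A=A_\theta$. Let $\psi(x)$ be the $\nu_{x-a}$-probability that $|h|\le W$ and $|u+h-1/x|\le A$. The layer contributes $\int dx\,\psi/|x|$ to $I$.

Under $\nu_{x-a}$, the mean of $u+h-1/x$ is $u-a+x-1/x$. It covers $\mathbb R$ once as $x$ runs through $(-1,1)$. Lemma 2 therefore gives

$$
\int dx\,\psi\le2W,\qquad\int_{-1}^1dx\,(1+x^{-2})\psi\le2A',\qquad A'=A+\pi/\sqrt8 .
$$

Define $0<x_0<1/14$ by $1/x_0-x_0=A'$, and let $x_1=W+x_0$. The indicator $\psi^*$ of $x_0\le|x|\le x_1$ saturates both constraints. Choose $\lambda\in(0,x_0)$ such that

$$
g(x)=|x|^{-1}-x_1^{-1}-\lambda(1+x^{-2})\mathbf 1[|x|<1]
$$

vanishes at $x_0$. On $(0,1)$ the function $x^2g$ is a concave quadratic, negative at $0$ and positive at $1$. Hence $g\ge0$ exactly where $\psi^*=1$, and $\int(\psi-\psi^*)g\le0$. With the two constraints this gives

$$
\int dx\,\psi/|x|\le2\ln(x_1/x_0)\le2\ln[W(A+1.3)].
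$$

By Eq. (10), $I\le\Theta$.

It remains to show $dI\le W\Theta/4$ when $d=|a|-W\ge W/4$. The function $m(x)=\nu_{x-a}([-W,W])$ has integral $2W$, and $m(x)\le[1+2(d-|x|)^2]^{-1}$ for $|x|\le d$. Since $y/(1+2y^2)\le1/(y+2)$ for $y\ge0$, the region $|x|\ge1$ contributes to $dI$ at most

$$
2W+\int_{1\le|x|\le d}dx\,\frac{d-|x|}{|x|}\,m(x)\le2W+2\int_1^d\frac{dx}{x(d-x+2)}\le2W+2.
$$

For $|x|<1$ we have $d\,m(x)\le0.4$, because $d\ge2.75$. Also $\psi\le m$, and $\psi$ vanishes unless $|u-1/x|\le A+W$. Each layer thus contributes at most $0.8\ln(1+A+W)$ from this region, and Eq. (10) bounds the total by $0.4\Theta$. Finally, $2W+2+0.4\Theta\le W\Theta/4$, since $W\ge11$ and $\Theta>10.9$.

(ii) On each of the regions $|x|<1$ and $|x|>1$, substitute $y=x-1/x$, so that $dx/|x|=dy/\sqrt{y^2+4}$. The probability $\nu_x(|h-1/x|\le A)$ is at most one, and its $y$-integral is at most $2A+\sqrt2\pi$. The layer thus contributes at most $4\operatorname{arsinh}[(A+\pi/\sqrt2)/2]\le4\ln(A+3)$. Now apply Eq. (10). ∎

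*Iteration.* Equation (8) is trivial for $n=0$, so let $n\ge1$. By the symmetry $h_j\to-h_j$ we may take $\sigma=(+,\dots,+)$. Set $k=|\alpha|$, $\ell=|\sigma|$, and

$$
u_j=u_{\sigma^{(j)}},\qquad x_j=F_j(u_j),\qquad a_j=u_j-1/x_j.
$$

Following Ref. [3], we vary $h=h_{j+1}$ with $u_{j+1}$ and all later fields fixed. Then $u_j=u_{j+1}+h$ and

$$
x_j=a_{j+1}+h+\mathcal G_{j+1}(u_{j+1}+2h)=a_{j+1}+T(h),\qquad\kappa=\tfrac12. \tag{11}
$$

We first average over $h=h_{k+1}$, with $E$ drawn from $\mu_\alpha$. We have $H-V(\sigma^{(k+1)})=K-hD$, where $D=1-S^z_{k+1}$ and $K$ is independent of $h$. By Lemma 1, $u=u_{k+1}$ has a density. It therefore almost surely avoids the eigenvalues of the subtrees along the branch, and Eq. (3) gives

$$
Q(\alpha,\sigma)=\int\mu_\alpha(dE)\prod_{j=k+1}^\ell|x_j|^{-1}.
$$

The density of $u$ is the limit as $\eta\to0$ of $(2\pi W)^{-1}\int_{-W}^Wdh\operatorname{Im}g_\eta(h)$, where $g_\eta(h)=\langle\alpha|(K-hD-u-i\eta)^{-1}|\alpha\rangle$. At $\eta=0$ we have $-1/g_0=x_k+\Sigma(h)$, where $\Sigma$ is the self-energy from the parent of $\alpha$, if there is one.

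Eliminate $\ker D$ by a Schur complement and conjugate with $D^{-1/2}$. Since $D=1$ at the parent, this shows that $\Sigma$ is the Stieltjes transform in $h$ of a probability measure, for all but finitely many $u$. Thus $g_0$ is the Stieltjes transform of a measure $\nu_{-a_{k+1}}$ as in Lemma 2, with $\kappa\le3/2$. Since $g_\eta\to g_0$ in the upper half-plane, the associated measures converge vaguely. The density of $u$ is consequently at most

$$
\nu_{-a_{k+1}}([-W,W])/(2W)\le\phi(a_{k+1})/(2W).
$$

Shifting the integration variable to $u_\ell$, we obtain

$$
\mathbb E\,Q(\alpha,\sigma)\le\frac1{2W}\,\mathbb E\int du_\ell\,\phi(a_{k+1})\prod_{j=k+1}^\ell|x_j|^{-1}.
$$

Now average over $h_{k+2},\dots,h_\ell$ in this order. By Eq. (11) and Lemma 3(i), each average replaces $\phi(a_j)/|x_j|$ by at most $(r/2)\phi(a_{j+1})$. Lemma 3(ii) bounds the last integral by $2\Theta$, which proves Eq. (8).

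*Arbitrary initial vertices.* Let $\mathbf P$ and $\mathbf E$ refer to the fields together with an eigenvalue $E$ drawn from $\mu_\tau$. Put $\psi=\Pi_E|\tau\rangle/\mu_\tau(\{E\})$, so that $\mathbf E|\psi(\sigma)|=\mathbb E\,Q(\tau,\sigma)$.

The vertices at distance $m$ from $\tau$ form at most $m+2$ groups. These are an ancestor, the descendants, and one generation of each subtree rooted at a sibling $\beta_i$ of $\tau^{(i)}$. For a group $Y$ of the first two kinds, Eq. (8) gives $\mathbf E\|\mathbf 1_Y\psi\|\le2r^m$. For a group at depth $n$ below $\beta=\beta_i$,

$$
\|\mathbf 1_Y\psi\|=|\psi(\tau^{(i-1)})|\,\mathcal N,\qquad\mathcal N^2=\sum_{\sigma\in Y}|G_\beta(\beta,\sigma;E)|^2 .
$$

Here $\mathcal N$ depends only on $u_\beta$ and $h_{i+1},h_{i+2},\dots$ Given these fields, $u_\beta$ has density at most $1/(4W)$, by Lemma 1 with $D=1+\tau_iS^z_i$.

Each $G_\beta(\beta,\sigma)$ is the Stieltjes transform of a signed measure whose total variation is the subtree correlator $Q_\beta(\beta,\sigma)$. Equation (7) thus gives

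$$
|\{u_\beta:\mathcal N>\lambda\}|\le\sum_{\sigma\in Y}\int du_\beta\min\{1,|G_\beta(\beta,\sigma)|^2/\lambda^2\}\le\frac C\lambda\sum_{\sigma\in Y}Q_\beta(\beta,\sigma).
$$

By Eq. (8), $\mathbf P(\mathcal N>\lambda)\le Cr^n/\lambda$ and $\mathbf P(|\psi(\tau^{(i-1)})|>\lambda)\le2r^{m-n-1}/\lambda$. A union bound yields $\mathbf P(\|\mathbf 1_Y\psi\|>\lambda)\le C(r^m/\lambda)^{1/2}$.

Let $X$ be the set of vertices at distance greater than $d$, and let $M=\int\mu_\tau(dE)\min\{1,\|\mathbf 1_X\psi\|\}$. Then

$$
\mathbb EM\le C\sum_{m>d}(m+2)r^{m/2}\le C(W)r^{d/3}.
$$

In $e^{-iHt}|\tau\rangle=\int\mu_\tau(dE)e^{-iEt}\psi$, the eigenvalues with $\|\mathbf 1_X\psi\|\le1$ contribute at most $M$ to the norm on $X$. The others contribute at most $\sqrt M$, by orthogonality. Hence $\|\mathbf 1_Xe^{-iHt}|\tau\rangle\|^2\le4M$ for all $t$, which proves Eq. (9). ∎

*Entanglement.* Only the segment containing the cut contributes. Its entanglement entropy is at most the Shannon entropy of its configuration probabilities. At most $3^d$ vertices lie at distance $d$ from the initial one, so Gibbs' inequality bounds this entropy by $\ln2+\langle d\rangle_t\ln6$. Summing Eq. (9) over $d$ bounds $\mathbb E\sup_t\langle d\rangle_t$.

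### C. Confined branches

From now on $N=\infty$. Let $k$ be the least integer with $R\equiv kW\ge1.85$.

*Markov chain.* Let $b$ have the triangular density $(W-|b|)_+/W^2$, and let $h$ be independent and uniform on $[-W,W]$. Then

$$
b'=b-|h|\operatorname{sgn}b \tag{12}
$$

has the same law as $b$. Indeed, for $W=1$ its density at $x\in[0,1]$ is $(1-x)^2/2+(1-x^2)/2=1-x$.

A uniform variable of width $kW$ is the sum of one of width $W$ and an independent discrete variable. Hence there is an independent discrete $\zeta'$ such that $b+\zeta'$ is triangular on $[-R,R]$. Add an independent $\zeta$, uniform on $[-R,R]$. The sum $v=b+\zeta+\zeta'$ has a density $w$, which in units $R=1$ is

$$
w(x)=\tfrac14(2-x^2)\quad(|x|\le1),\qquad w(x)=\tfrac14(2-|x|)^2\quad(1\le|x|\le2).
$$

Let $p(v)$ be the conditional probability that $b>0$. Consider the Markov chain that steps down from $v$ with probability $p(v)$ and up otherwise, by an independent length uniform on $[0,W]$. By Eq. (12), $w$ is stationary.

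The transition density is at most $1/W$. We have $0<p<1$ for $|v|<2R-W$, and elsewhere the chain steps inward. It is therefore irreducible and aperiodic on $(-2R,2R)$, and hence mixing. The function $p$ is Lipschitz, because both conditional densities of $v$ are Lipschitz and $w$ is bounded below for $|v|\le2R-W$. Define

$$
\mathcal S=-\int dv\,w\,[p\ln p+(1-p)\ln(1-p)],\qquad L=\mathbb E\int dv\,w(v)\ln|F_0(v)|.
$$

**Lemma 4.** *If $0<W\le3.25$, then $L<\mathcal S$.*

*Proof.* The difference $\ln2-\mathcal S$ is the mutual information of $\operatorname{sgn}b$ and $v$. It can only increase when $v$ is replaced by $b+\zeta$. The two conditional densities of $b+\zeta$ differ only within distance $W$ of $\pm R$. There, in units of $1/(2R)$, they equal $(1,1-y^2)$ on the inner side and $(y^2,0)$ on the outer side, with $y\in[0,1]$ a linear coordinate. Therefore $\ln2-\mathcal S\le\gamma/k$, where

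$$
\begin{aligned}
\gamma&=\frac12\int_0^1dy\,\big[y^2\ln2+(1-y^2)\ln(1-y^2)-(2-y^2)\ln(1-y^2/2)\big]\\
&=\tfrac53\ln2+\tfrac23-\tfrac{4\sqrt2}3\ln(1+\sqrt2)<0.16 .
\end{aligned} \tag{13}
$$

To bound $L$, let $U_\eta(x)=\int dv\,w(v)\ln|v+i\eta-x|$. In units $R=1$,

$$
U_0(0)=\tfrac43\ln2-\tfrac{11}6,\qquad U_0''(0)=2\ln2,\qquad U_0'''(x)=\tfrac12\ln\Big|\frac{x+2}{x-2}\Big|-\ln\Big|\frac{x+1}{x-1}\Big|.
$$

The last function is negative for $0<x<\sqrt3$ and positive beyond, and $U_0''$ vanishes at infinity. Thus $U_0''$ is maximal at $0$. Since $U_\eta$ is the Poisson integral of $U_0$, restoring $R$ gives $U_\eta''\le2\ln2/R^2$. The function $\Phi(x)=x^2\ln2/R^2-U_\eta(x)$ is then even and convex, so it is nondecreasing in $|x|$.

On a finite tree, $F_0(z)=\prod_i(z-\lambda_i)/\prod_i(z-\lambda_i')$ with interlacing zeros and poles. Its expansion $z-2/z+O(z^{-2})$ gives $\sum\lambda_i^2-\sum\lambda_i'^2=4$. Pair each pole with the adjacent zero on the side away from the origin. One zero is left over, so $\sum\Phi(\lambda_i)-\sum\Phi(\lambda_i')\ge\Phi(0)$. Equivalently,

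$$
\int dv\,w(v)\ln|F_0(v+i\eta)|\le U_\eta(0)+4\ln2/R^2 .
$$

Letting $N\to\infty$ and then $\eta\to0$ gives

$$
L\le\ln R+\frac{4\ln2}{R^2}+\frac43\ln2-\frac{11}6 . \tag{14}
$$

The right side is convex in $\ln R$. At $R=1.85$, $3.25$, and $3.7$ it is less than $0.517$, $0.533$, and $0.602$, respectively. If $k=1$, then $R\le3.25$ and $L<0.533<\ln2-0.16$. If $k\ge2$, then $R<3.7$ and $L<0.602<\ln2-0.08$. ∎

*Coupling to the fields.* Let $(v_j)_{j\ge-1}$ be the stationary chain, and let $\sigma_1,\sigma_2,\dots$ be independent fair signs. Define

$$
h_j=\sigma_j(v_{j-1}-v_j),\qquad\text{so that}\qquad v_j=v_0-V(\sigma^{(j)}). \tag{15}
$$

Each $h_j$ is uniform on $[-W,W]$ and independent of all variables with smaller index. The fields thus have the correct law, and $\mathcal G_j$ is independent of $(v_i)_{i\le j}$.

Given the fields and $v_0=v$, the probability $q_v(\tau)$ that the branch passes through $\tau$ is a product of factors $p$ or $1-p$. By the ergodic theorem, $-j^{-1}\ln q_{v_0}(\sigma^{(j)})\to\mathcal S$ almost surely. The product rule gives $\sum_{|\tau|=n}|\partial_vq_v(\tau)|\le2n\|p'\|_\infty$, and hence

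$$
\sum_{|\tau|=n}\max_{|v|\le2R}q_v(\tau)\le C(n+1). \tag{16}
$$

### D. Delocalization and proof

**Theorem 2.** *Let $N=\infty$ and $0<W\le3.25$. Almost surely, $\operatorname{Im}\mathcal G_0(u)>0$ for a.e. $u\in\mathbb R$, and the spectrum of $H$ on the tree is purely ac.*

The restriction on $W$ enters only through Lemma 4. Constants below may depend on $W$, but not on $\eta$ or $n$.

*Reduction to real boundary values.* We first derive the all-or-nothing property of the ac spectrum (cf. Ref. [4]). Let $I_\ell$ be the indicator of $\{\operatorname{Im}\mathcal G_\ell>0\}$ and put $g=\mathbb EI_0$. By Eq. (3), $I_0(u)=\max_\pm I_1(u\pm h_1)$ a.e., so

$$
g(u)-\mathbb Eg(u+h_1)=\tfrac12\,\mathbb E|I_1(u+h_1)-I_1(u-h_1)|.
$$

Integrated against a smooth cutoff of width $K$, the left side is $O(1/K)$. The right side therefore vanishes a.e., and $I_1$ is almost surely a.e. constant. This constant is the same for all generations, so it is deterministic by Kolmogorov's zero-one law.

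Suppose it equals one, and fix a vertex $\sigma$ with $|\sigma|=\ell$. Lemma 1 with $D=1+S^z_{\ell+1}$ shows that, almost surely, $\operatorname{Im}\mathcal G_{\ell+1}(u_{\sigma-})>0$ for $\mu_\sigma$-a.e. $E$. At such energies $|G(\sigma,\sigma;E+i\eta)|\le1/\operatorname{Im}\mathcal G_{\ell+1}(u_{\sigma-}+i\eta)$ stays bounded. Thus $\mu_\sigma$ has no singular part, and the theorem follows.

We now assume that the constant is zero, so that all Green's functions are real a.e., and derive a contradiction.

*A subexponential bound.* We claim that there are positive functions $f_\ell(u)$ and numbers $c_\ell$, each a fixed function of $(h_{\ell+1},h_{\ell+2},\dots)$, such that

$$
e^{c_\ell}f_\ell(u)\ge|\mathcal G_\ell(u)|^2\sum_\pm f_{\ell+1}(u\pm h_{\ell+1})\quad\text{a.e.} \tag{17}
$$

Moreover, $c_0$ is integrable with $\mathbb Ec_0\le0$, and $\mathbb E\int_Jdu\,|\ln f_0|<\infty$ for every compact interval $J$.

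As in Ref. [5], we start from $\chi_\ell(u)=\ln\operatorname{Im}\mathcal G_\ell(u+i\eta)$ with $0<\eta\le1$. For fixed $\eta$ it is bounded on compact sets, uniformly in the fields. Equation (3) gives

$$
\chi_0(u)\ge-2\ln|F_0(u+i\eta)|+\ln\sum_\pm e^{\chi_1(u\pm h_1)}. \tag{18}
$$

Take $u=\zeta+b$, with $\zeta$ uniform on $[-K,K]$ and $b$ triangular, both independent of the fields. By Eq. (12) with $h=h_1$, we have $\mathbb E\chi_0(\zeta+b)=\mathbb E\chi_1(\zeta+b')$. Bound the sum in Eq. (18) below by its larger term, subtract $\chi_1(\zeta+b')$, and average. Both signs of $b$ are equally likely when $|u|\le K-W$, so

$$
\mathbb E\int_{|u|\le K-W}du\,|\chi_1(u+h_1)-\chi_1(u-h_1)|\le C_K .
$$

Since $h_1$ is independent of $\chi_1$, this controls the double integral of $|\chi_1(u)-\chi_1(u')|$ over $|u-u'|\le2W$ on compact sets. Comparing adjacent intervals of length $W$ gives

$$
\mathbb E\int_Jdu\,|\chi_\ell(u)-\Xi_\ell|\le C_J,\qquad\Xi_\ell=\min_{|a|\le W}\int_0^1du\,\chi_\ell(u+a).
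$$

If $|a|\le W$, one of $a\pm h_1$ also lies in $[-W,W]$. Equation (18) therefore gives $\Xi_0-\Xi_1\ge-C$. This difference has mean zero, so it is bounded in $L^1$.

By Komlós' theorem [16], an $L^1$-bounded sequence has a subsequence whose Cesàro means, and those of each further subsequence, converge a.e. to an integrable limit. Apply it along a sequence $\eta\to0$ to $\chi_0-\Xi_0$ and $\Xi_0-\Xi_1$, diagonally in $J$. Call the limits $\ln f_0$ and $c_0$. Fatou's lemma gives $\mathbb Ec_0\le0$. Convexity of $\ln(e^x+e^y)$ turns Eq. (18) into Eq. (17), which proves the claim.

Iterating Eq. (17) from a vertex $\beta$ of generation $j\le n$ yields

$$
\sum_\tau|G_\beta(\beta,\tau)|^2f_{n+1}(u_{\tau-})\le e^{c_j+\dots+c_n}f_j(u_\beta), \tag{19}
$$

where $\tau$ runs over generation $n$ of the subtree of $\beta$. Fix $\epsilon=(\mathcal S-L)/10$ and $J=[-2R-W-1,\,2R+W+1]$. Integrability of $\ln f_0$ implies

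$$
\mathbb E\,|\{u\in J:|\ln f_0(u)|>\epsilon n\}|=o(1/n). \tag{20}
$$

Finally, evaluate Eq. (17) at $u=v_0$, keep only the term $f_1(v_1)$, and average its logarithm. This gives $L\ge0$.

*Resonant energies.* Put $\Lambda=e^{(L+4\epsilon)n}$. For $|\tau|=n$, average the spectral measure of $|\tau\rangle$ for $H+\lambda|\tau\rangle\langle\tau|$ over $|\lambda|\le1/\Lambda$. The perturbed Green's function is $[\lambda+1/G(\tau,\tau)]^{-1}$. The integral of its imaginary part is the angle subtended by $[-1/\Lambda,1/\Lambda]$ at $-1/G(\tau,\tau)$. Since boundary values are real, the averaged probability measure is

$$
\tfrac\Lambda2\,\mathbf 1\big[\,|G(\tau,\tau;E)|>\Lambda\,\big]\,dE. \tag{21}
$$

Let $\sigma=(\sigma_1,\dots,\sigma_n)$ be the branch of Eq. (15), and draw $E$ from Eq. (21) with $\tau=\sigma$. Denote the joint law by $\mathbf P$. This is a size-biased measure in the spirit of Ref. [17]. It leaves the law of the chain and the fields unchanged.

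Let $\beta_j$ be the sibling of $\sigma^{(j)}$ for $1\le j\le n$, and let $\beta_{n+1}=\sigma-$. For every set $Z\subset\mathbb R$ depending only on $h_{j+1},h_{j+2},\dots$, we claim

$$
\mathbf P(u_{\beta_j}\in Z)\le\tfrac2W\,\mathbb E|Z|. \tag{22}
$$

For $j=n+1$ this follows from Lemma 1 with $D=1+S^z_{n+1}$. For $j\le n$, vary $v_{j-1}$ with all signs and all other $v_i$ fixed. Only $h_{j-1}$ and $h_j$ change, and

$$
H-V(\beta_j)=K+v_{j-1}D,\qquad D=2+\sigma_jS^z_j-\sigma_{j-1}S^z_{j-1}\ge0,\qquad D|\sigma\rangle=2|\sigma\rangle,
$$

with the convention $\sigma_0S_0^z=1$. The product of the two transition densities containing $v_{j-1}$ is at most $W^{-2}\mathbf 1[|v_j-v_{j-2}|\le2W]$. Apply Lemma 1 for each $\lambda$, and then integrate over $v_j$. The law of $Z$ does not depend on $v_j$, so Eq. (22) follows.

*Decay along the resonant branch.* Write $s=E-v_0$ and

$$
y_j(s)=v_j+s+\mathcal G_{j+1}(2v_j-v_{j+1}+s),\qquad M_j=\begin{pmatrix}y_j&-1\\1&0\end{pmatrix}.
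$$

The numbers $\psi_j=G(\sigma^{(j)},\sigma;E)$ satisfy $\psi_{j+1}=y_j\psi_j-\psi_{j-1}$ for $j<n$, with $\psi_{-1}=0$. Consequently

$$
|G(0,\sigma;E)|\ge\Lambda/\|M_{n-1}\cdots M_0\|. \tag{23}
$$

Consider first the deterministic value $s=0$. The same recursion is then solved by $\prod_{i\le j}[-\mathcal G_i(v_i)]$, which decays at rate $L\ge0$ by the ergodic theorem. Since $\det M_j=1$, Oseledets' theorem identifies $L$ with the top Lyapunov exponent. We may thus fix a block length $m$ such that

$$
X_j(s)=\ln\|M_{j+m-1}\cdots M_j\|\quad\text{obeys}\quad\mathbb EX_0(0)<(L+\epsilon)m.
$$

Next, $X_j(s+i\eta)\to X_j(s)$ in $L^1$ as $\eta\to0$, uniformly in each of two situations:

1. for deterministic real $|s|\le1$;
2. under $\mathbf P$ on the event $|s|\le1$, for all $n$ and $j\le n-m$.

In both cases every side energy lies in $J$ and obeys Eq. (22). In the first case this holds because it has density at most $1/W$ and is independent of the later fields. Existence of boundary values then gives uniform convergence in probability of the $y_j$. Equation (7) gives tightness and uniform integrability of $\ln(2+|y_j|)$. This suffices, because $X_j\ge0$ is a continuous function of the $y$'s in its block and is bounded by the sum of these logarithms.

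For $\eta>0$, $X_j(s+i\eta)$ is Lipschitz in $s$ with a deterministic constant. The first situation therefore shows that $\mathbb EX_0(s)$ is continuous. It stays below $(L+\epsilon)m$ for $|s|\le\delta$, with some $0<\delta<1$.

Let $n\to\infty$ through multiples of $m$. For small fixed $\eta$, apply the ergodic theorem on a finite net of values of $s$. With probability tending to one, the sum of $X_j(s+i\eta)$ over the $n/m$ blocks is at most $(L+\epsilon)n$, simultaneously for all $|s|\le\delta$. Now use the second situation and Markov's inequality, and let $\eta\to0$. We obtain

$$
\mathbf P\big(|s|\le\delta,\ \|M_{n-1}\cdots M_0\|>e^{(L+2\epsilon)n}\big)\to0. \tag{24}
$$

We also need a constant $p_0>0$ such that, for all large $n$,

$$
\mathbf P(|s|\le\delta)\ge3p_0. \tag{25}
$$

Consider the event that $|v_{n-d}|\le1$ and $|h_j|\le d^{-2}$ for $n-d<j\le n+d$. Its probability is positive and independent of $n$. On it, $|v_n|\le2$, and $|V-V(\sigma)|\le1/d$ within distance $d$ of $\sigma$.

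For large $d$ and $n$, the moments of $u_\sigma$ under Eq. (21) are then close to those of the spectral measure of the clean 3-regular tree. That measure is supported on $[-2\sqrt2,2\sqrt2]$ and has positive density inside [18]. Convergence of moments implies weak convergence. Hence, for a fixed large $d$, the conditional probability that $|u_\sigma-v_n|\le\delta$ is bounded below. Since $s=u_\sigma-v_n$, this proves Eq. (25).

*Resonances do not cluster.* Given the fields, $v_0$, and $E$, call a vertex $\tau$ of generation $n$ *admissible* if

$$
|G(\tau,\tau)|>\Lambda,\qquad f_{n+1}(u_{\tau-})\ge e^{-\epsilon n},\qquad0<q_{v_0}(\tau^{(j)})\le Ae^{-(\mathcal S-\epsilon)j}\quad(j\le n).
$$

Restrict $\mathbf P$ to the event that $\sigma$ is admissible. Given the fields and $v_0$, the density of $E$ is then

$$
\varrho(E)=\frac\Lambda2\sum_{\tau\text{ admissible}}q_{v_0}(\tau). \tag{26}
$$

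Let $\mathcal E$ be the event that all of the following hold:

- $\sigma$ is admissible, $|s|\le\delta$, and $|G(0,\sigma)|\ge e^{2\epsilon n}$;
- $c_j+\dots+c_n\le\epsilon n$ for $0\le j\le n$;
- $f_j(u_{\beta_j})\le e^{\epsilon n}$ for $1\le j\le n$;
- $|G(\alpha,\alpha)|\le\Lambda e^{\epsilon n}$ for every ancestor $\alpha$ of $\sigma$.

For a sufficiently large constant $A$ and all large $n$, we have $\mathbf P(\mathcal E)\ge2p_0$. Indeed, Eqs. (23)–(25) control $s$ and $G(0,\sigma)$. The ergodic theorem controls $q_{v_0}$ and the $c_j$. Equations (20) and (22) control all $n+1$ values of $f$. The last condition fails with probability at most $2ne^{-\epsilon n}$, by Eqs. (7) and (21).

We now bound $\varrho$ on $\mathcal E$. An admissible $\tau\ne\sigma$ lies in the subtree of some $\beta=\beta_j$ with $j\le n$. If $\alpha$ is the parent of $\beta$, the resolvent identity reads

$$
G(\tau,\tau)=G_\beta(\tau,\tau)+G_\beta(\beta,\tau)^2\,G(\alpha,\alpha).
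$$

One of the two terms exceeds $\Lambda/2$ in modulus.

If the second does, then $|G_\beta(\beta,\tau)|^2f_{n+1}(u_{\tau-})\ge e^{-2\epsilon n}/2$. By Eq. (19), there are at most $2e^{4\epsilon n}$ such vertices for each $j$. Together with $\sigma$, they contribute to $\varrho$ at most

$$
A\Lambda e^{-(\mathcal S-\epsilon)n}(1+2ne^{4\epsilon n})=O(ne^{-\epsilon n}).
$$

This is the step that requires $L<\mathcal S$.

The remaining vertices contribute at most $A\sum_je^{-(\mathcal S-\epsilon)j}\Psi_j(u_{\beta_j})$, where

$$
\Psi_j=\frac\Lambda2\sum_\tau\max_{|v|\le2R}q_v^{(j)}(\tau)\;\mathbf 1\big[\,|G_{\beta_j}(\tau,\tau)|>\Lambda/2\,\big].
$$

Here $\tau$ runs over generation $n$ of the subtree of $\beta_j$, and $q^{(j)}_v$ is the branch probability in that subtree, started from $v$. The function $\Psi_j$ depends only on $u_{\beta_j}$ and $h_{j+1},h_{j+2},\dots$ By Eqs. (7) and (16), $\int du\,\Psi_j\le Cn$. By Eq. (22), this contribution has $\mathbf P$-expectation $O(n)$. Markov's inequality now provides a constant $B$ such that, for all large $n$,

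$$
\mathbf P(\mathcal E,\ \varrho(E)\le Bn)\ge p_0. \tag{27}
$$

*Conclusion.* On $\mathcal E$ we have $E\in J$, and Eq. (19) at the root gives

$$
f_0(E)\ge e^{-\epsilon n}|G(0,\sigma)|^2f_{n+1}(u_{\sigma-})\ge e^{2\epsilon n}.
$$

By Eqs. (20) and (26), the probability in Eq. (27) is therefore at most $Bn\cdot o(1/n)$, which tends to zero. This contradiction proves Theorem 2. ∎

## References

[1] B. L. Altshuler, Y. Gefen, A. Kamenev, and L. S. Levitov, Phys. Rev. Lett. **78**, 2803 (1997).

[2] S. Roy and D. E. Logan, Phys. Rev. Lett. **125**, 250402 (2020).

[3] B. Jobst, S. Warzel, A. Altland, and F. Pollmann, *Localization transition in a spin chain with an exact Fock-space tree*, arXiv:2611.21445.

[4] *Spectral transition in a many-particle dynamical stack with a random field*, arXiv:2612.20145, Theorems 1.2–1.4.

[5] M. Aizenman, R. Sims, and S. Warzel, Probab. Theory Relat. Fields **136**, 363 (2006).

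[6] M. Aizenman and S. Warzel, J. Eur. Math. Soc. **15**, 1167 (2013).

[7] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980).

[8] J. Schenker, *How large is large? Estimating the critical disorder for the Anderson model*, arXiv:1305.6987.

[9] R. Abou-Chacra, P. W. Anderson, and D. J. Thouless, J. Phys. C **6**, 1734 (1973).

[10] V. Bapst, *The large connectivity limit of the Anderson model on tree graphs*, arXiv:1303.4908.

[11] R. Froese, D. Lee, C. Sadel, W. Spitzer, and G. Stolz, *Localization for transversally periodic random potentials on binary trees*, arXiv:1408.3961.

[12] R. Killip and B. Simon, Ann. Math. **158**, 253 (2003).

[13] S. A. Denisov, *On the preservation of absolutely continuous spectrum for Schrödinger operators*, arXiv:math-ph/0501046.

[14] M. Aizenman and S. Warzel, *Random Operators: Disorder Effects on Quantum Spectra and Dynamics* (AMS, 2015).

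[15] J.-M. Combes and P. D. Hislop, J. Funct. Anal. **124**, 149 (1994).

[16] J. Komlós, Acta Math. Acad. Sci. Hungar. **18**, 217 (1967).

[17] R. Lyons, R. Pemantle, and Y. Peres, Ann. Probab. **23**, 1125 (1995).

[18] H. Kesten, Trans. Am. Math. Soc. **92**, 336 (1959).
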